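\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand \del \partial
\newcommand \eps \epsilon
\newcommand \RR {{\mathbb R}}
\newcommand \Kcal {\mathcal K}
\newcommand \Hcal {\mathcal H}
\newcommand \Dcal {\mathcal D}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{\bf The zero mass problem for Klein-Gordon equations:\\ a short proof with one foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dong's theorem on global existence and decay for a Klein-Gordon system, uniformly in a mass which is allowed to vanish. The homotopy formula of the Poincar\'e lemma writes any source as a spacetime divergence, so the ordinary energy on hyperboloids controls the undifferentiated solution, whatever the mass. One product inequality then handles all of the nonlinear terms. The argument also needs fewer derivatives and removes the loss in the decay of the massive component.
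\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Model problem and main result}

This paper concerns the system
\begin{equation}\label{eq:model}
\begin{aligned}
-\Box u + m^2 u &= M_1 v^3 + P^\alpha \del_\alpha (v^2),\\
-\Box v + v &= N_1 (\del_t u)^2 + N_2 u^3 + N_3 uv
\end{aligned}
\end{equation}
in $\RR^{1+3}$, where $\Box = -\del_t^2 + \Delta$, the mass $m$ lies in $[0,1]$, and the constants $M_1, N_1, N_2, N_3, P^\alpha$ do not depend on $m$. Greek indices run from $0$ to $3$, Latin indices run from $1$ to $3$, and repeated indices are summed. As in \cite{Dong}, the data
\begin{equation}\label{eq:data}
(u,v)(2,\cdot) = (u_0,v_0), \qquad (\del_t u, \del_t v)(2,\cdot) = (u_1,v_1)
\end{equation}
are supported in the unit ball. The constants implied by $\lesssim$ may depend on these coefficients and on the integer $N$ below, but never on $m$ or $\eps$.

\begin{theorem}\label{thm:main}
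Let $N \geq 3$ be an integer. There is $\eps_0 > 0$, independent of $m \in [0,1]$, with the following property. If $0<\eps<\eps_0$ and the data are supported in the unit ball and obey
\begin{equation}\label{eq:small}
\|(u_0,v_0)\|_{H^{N+1}(\RR^3)} + \|(u_1,v_1)\|_{H^N(\RR^3)} \leq \eps,
\end{equation}
then \eqref{eq:model}--\eqref{eq:data} has a unique solution in $C([2,\infty);H^{N+1}) \cap C^1([2,\infty);H^N)$, and
\begin{equation}\label{eq:decay}
|u(t,x)| \lesssim \frac{\eps}{t + m t^{3/2}}, \qquad |v(t,x)| \lesssim \eps\, t^{-3/2}.
\end{equation}
\end{theorem}

This contains Dong's theorem \cite[Theorem 1.1]{Dong}, where $N \geq 14$ and $v$ decays like $t^{-3/2+\delta}$ for small $\delta>0$. Our purpose is to simplify the proof; the two improvements are by-products.

The difficulty is to bound $u$ itself. The energy controls only $\del u$ and $mu$, and the second of these is of no use as $m \to 0$. For $m=0$ one could use the conformal energy, but a positive mass destroys its conservation.

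\subsection*{Previous work and new ideas}

Energy estimates on hyperboloids go back to Klainerman \cite{Klainerman}, see also H\"ormander \cite{Hormander}, and LeFloch and Ma \cite{LM} developed them for coupled wave and Klein-Gordon equations. Dong, LeFloch and Wyatt \cite{DLW} obtained decay uniform in the mass for a Dirac field, whose energy controls the field without derivatives.

For \eqref{eq:model}, Dong \cite{Dong} bounds $u$ in $L^2$ on flat slices, using the Fourier transform and a Hardy inequality in frequency. The rate $t^{-1}$ then comes from a Klainerman-Sobolev inequality which involves all times up to $2t$, while the rate $t^{-3/2}$ comes from hyperboloids. The two foliations, carrying different numbers of derivatives, are coupled in an iteration. The later paper \cite{DongNull} on null forms also uses both foliations and a Fourier $L^2$ estimate. Zhao \cite{Zhao} uses flat $L^2$ estimates of this kind for the Dirac-Klein-Gordon system in four space dimensions.

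We show that hyperboloids are enough. Let $G_m$ be the forward solution operator of $-\Box+m^2$. If a source is a divergence, $f = \del_\alpha f^\alpha$, then $G_m f = \del_\alpha G_m f^\alpha$ is controlled by the energies of the functions $G_m f^\alpha$. This is well known, see \cite{Lindblad, Katayama}, and it is how $P^\alpha\del_\alpha(v^2)$ is treated in \cite{Dong}. Our observation is that it applies to every source, thanks to the classical homotopy formula
$$
f = \del_\alpha (x^\alpha g), \qquad g(t,x) = \int_0^1 \lambda^3 f(\lambda t, \lambda x)\, d\lambda .
$$
The Fourier estimates mentioned above amount to writing $f = \del_a (\del_a \Delta^{-1} f)$, which does not preserve supports. In contrast, $g$ stays in the light cone, and it is easy to estimate because dilations map hyperboloids to hyperboloids. The outcome is Proposition \ref{prop:key}. It bounds, for all $m \geq 0$, a norm which for $m=0$ is controlled by the conformal energy of Ma and Huang \cite{MH}.

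Beyond the standard local theory, the proof thus rests on one energy identity and one Sobolev inequality, both classical and both proved below. We keep the fixed point method of \cite{Dong}, now with a single foliation and a single order of differentiation. It gives \eqref{eq:decay} up to a logarithm in the bound for $v$, which already implies the theorem of \cite{Dong}. We remove the logarithm by a device from \cite{DongKGZ}, which moves the weight in the energy identity onto the source.

\subsection*{Organisation of the paper}

Section \ref{sec:pre} collects the classical tools, and Section \ref{sec:linear} contains the linear estimates. The contraction estimate is proved in Section \ref{sec:iteration}, and Theorem \ref{thm:main} in Section \ref{sec:proof}.

\section{Notations and preliminaries}\label{sec:pre}

\subsection{The hyperboloidal foliation}

Write $x^0=t$, $r=|x|$ and $s=\sqrt{t^2-r^2}$. We work with functions on $\RR^{1+3}$ supported in
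$$
\Kcal := \{(t,x) : t \geq 2,\ r \leq t-1\}, \qquad \text{where} \quad 1 < s \leq t \leq s^2 .
$$
For $s>0$ let $\Hcal_s := \{t=\sqrt{s^2+r^2}\}$, equipped with the measure $dx$, so that
$$
\|\phi\|_{L^2(\Hcal_s)}^2 = \int_{\RR^3} \big|\phi(\sqrt{s^2+r^2},x)\big|^2 \, dx, \qquad dt\,dx = (s/t)\, ds\, dx .
$$
These norms vanish for $s \leq 1$.

Let $L_a := x^a\del_t + t\del_a$. By $\Gamma^I$ we mean a product, in any order, of $|I|$ of the fields $\del_\alpha, L_a$, and by $L^J$ a product of $|J|$ of the $L_a$. All of these commute with $-\Box+m^2$. Each $[\del_\alpha,L_a]$ is zero or a partial derivative, hence
\begin{equation}\label{eq:comm}
|\Gamma^I \del\phi| \lesssim \sum_{|I'| \leq |I|} |\del \Gamma^{I'}\phi|,
\end{equation}
where $\del\phi$ is the spacetime gradient. With $N \geq 3$ fixed, we set
$$
\|\phi\|_{s,p} := \sum_{|I| \leq N} \|t^p\, \Gamma^I\phi\|_{L^2(\Hcal_s)}, \qquad p \in \RR .
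$$
Since $s \leq t \leq s^2$ in $\Kcal$, the weight can be changed by the rules
\begin{equation}\label{eq:weights}
\|\phi\|_{s,p-q} \leq s^{-q}\|\phi\|_{s,p}, \qquad \|\phi\|_{s,p+q} \leq s^{2q}\|\phi\|_{s,p} \qquad (q \geq 0).
\end{equation}

Let $Y^k$ be the space of functions in $H^k_{\rm loc}(\RR^{1+3})$ supported in $\Kcal$. It is an algebra for $k \geq 3$. For $f \in Y^0$, let $G_m f$ be the unique solution of $-\Box\phi+m^2\phi=f$ which vanishes for $t<2$. By the basic linear theory, including finite speed of propagation, $G_m$ maps $Y^k$ continuously to $Y^{k+1}$, with values in $C(\RR;H^{k+1}) \cap C^1(\RR;H^k)$. By uniqueness, $G_m$ commutes with every $\Gamma^I$.

We prove the estimates of Sections \ref{sec:pre} and \ref{sec:linear} for smooth functions supported in $\Kcal$. Such functions are dense in $Y^k$, as one sees by mollifying with a kernel supported in $\{r \leq t\}$. The sets $\Kcal\cap\{s \leq S\}$ are compact, so convergence in $Y^0$ implies convergence in $L^2_{\rm loc}(ds;L^2(dx))$, and along a subsequence in $L^2(\Hcal_s)$ for almost every $s$. The estimates therefore extend to the appropriate spaces $Y^k$ for almost every $s$, and we use them in this sense.

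\subsection{Energy estimates on hyperboloids}

Define
$$
E_m(s,\phi) := \int_{\Hcal_s} \Big( \big((s/t)\del_t\phi\big)^2 + \sum_a \big(t^{-1}L_a\phi\big)^2 + m^2\phi^2 \Big)\, dx .
$$

\begin{proposition}[Energy estimate]
Let $m \geq 0$ and $\phi = G_m f$. Then
\begin{equation}\label{eq:identity}
E_m(s,\phi) = 2\int_0^s \int_{\Hcal_\sigma} (\sigma/t)\, f\, \del_t\phi \, dx\, d\sigma,
\end{equation}
and
\begin{equation}\label{eq:energy}
\|(s/t)\del\phi\|_{L^2(\Hcal_s)} + m\|\phi\|_{L^2(\Hcal_s)} \lesssim \int_0^s \|f\|_{L^2(\Hcal_\sigma)}\, d\sigma .
\end{equation}
\end{proposition}

\begin{proof}
Integrate $2f\del_t\phi = \del_t(|\del\phi|^2+m^2\phi^2) - 2\del_a(\del_t\phi\,\del_a\phi)$ over the region below $\Hcal_s$. The only boundary term is the integral over $\Hcal_s$ of $|\del\phi|^2+m^2\phi^2+2(x^a/t)\del_t\phi\,\del_a\phi$, and completing the squares gives \eqref{eq:identity}. Thus $\frac{d}{ds}E_m \leq 2E_m^{1/2}\|f\|_{L^2(\Hcal_s)}$, so that $E_m^{1/2}$ is at most the integral in \eqref{eq:energy}. To conclude, use $\del_a = t^{-1}L_a - (x^a/t)\del_t$.
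\end{proof}

\subsection{Useful inequalities}

The first inequality is the usual Sobolev inequality on hyperboloids \cite{Hormander, LM}, with a weight.

\begin{proposition}[Sobolev inequality]
For each fixed $p \in \RR$,
\begin{equation}\label{eq:sobolev}
\sup_{\Hcal_s}\, t^{p+3/2}|\phi| \lesssim \sum_{|J| \leq 2} \|t^p L^J\phi\|_{L^2(\Hcal_s)} .
\end{equation}
\end{proposition}

\begin{proof}
Put $t(y)=\sqrt{s^2+|y|^2}$ and $w(y)=\phi(t(y),y)$. Then
$$
t\,\del_a w = L_a\phi, \qquad t^2\,\del_b\del_a w = L_bL_a\phi - (y^b/t)L_a\phi .
$$
Fix $x$ and let $\tau=t(x)$. On the ball $B=\{|y-x| \leq \tau/2\}$ we have $\tau/2 \leq t(y) \leq 3\tau/2$. Rescaling the embedding $H^2 \subset L^\infty$ from the unit ball gives $\tau^{3/2}|w(x)| \lesssim \sum_{k \leq 2}\tau^k\|\nabla^k w\|_{L^2(B)}$. Now multiply by $\tau^p$.
\end{proof}

\begin{proposition}[Product inequality]
For fixed $p,q \in \RR$,
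\begin{equation}\label{eq:product}
\|\phi\psi\|_{s,\,p+q+3/2} \lesssim \|\phi\|_{s,p}\,\|\psi\|_{s,q} .
\end{equation}
\end{proposition}

\begin{proof}
The Leibniz rule produces terms $\Gamma^{I_1}\phi\,\Gamma^{I_2}\psi$ with $|I_1|+|I_2| \leq N$. As $N \geq 3$, one of the two factors carries at most $N-2$ fields. Estimate that factor by \eqref{eq:sobolev} and the other one in $L^2(\Hcal_s)$.
\end{proof}

\section{Unified estimates for linear Klein-Gordon equations}\label{sec:linear}

The next proposition is the key step.

\begin{proposition}[Mass independent $L^2$ estimate]\label{prop:key}
For all $m \geq 0$,
\begin{equation}\label{eq:key}
\|(s/t)\,G_m f\|_{L^2(\Hcal_s)} \lesssim \int_0^s \|tf\|_{L^2(\Hcal_\sigma)}\, d\sigma .
\end{equation}
\end{proposition}

\begin{proof}
Let $g(t,x) := \int_0^1 \lambda^3 f(\lambda t,\lambda x)\, d\lambda$. This smooth function is supported in $\Kcal$, because $(\lambda t,\lambda x) \in \Kcal$ with $0<\lambda \leq 1$ implies $(t,x) \in \Kcal$. Moreover,
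$$
\del_\alpha(x^\alpha g) = 4g + x^\alpha\del_\alpha g = \int_0^1 \frac{d}{d\lambda}\big(\lambda^4 f(\lambda t,\lambda x)\big)\, d\lambda = f .
$$
Hence $G_m f = \del_\alpha G_m(x^\alpha g)$. Since $|x^\alpha| \leq t$ in $\Kcal$, the energy estimate \eqref{eq:energy} gives
$$
\|(s/t)\,G_m f\|_{L^2(\Hcal_s)} \lesssim \int_0^s \|tg\|_{L^2(\Hcal_\sigma)}\, d\sigma .
$$
Dilation by $\lambda$ maps $\Hcal_\sigma$ onto $\Hcal_{\lambda\sigma}$, so a change of variables shows that
$$
\|t f(\lambda t,\lambda x)\|_{L^2(\Hcal_\sigma)} = \lambda^{-5/2}\|tf\|_{L^2(\Hcal_{\lambda\sigma})} .
$$
By Minkowski's inequality and the substitution $\sigma'=\lambda\sigma$,
$$
\int_0^s \|tg\|_{L^2(\Hcal_\sigma)}\, d\sigma
\leq \int_0^1 \lambda^{-1/2}\int_0^{\lambda s} \|tf\|_{L^2(\Hcal_{\sigma'})}\, d\sigma'\, d\lambda
\leq 2\int_0^s \|tf\|_{L^2(\Hcal_{\sigma'})}\, d\sigma' ,
$$
which proves \eqref{eq:key}.
\end{proof}

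We apply \eqref{eq:energy} and \eqref{eq:key} to the sources $\Gamma^I f$ with $|I| \leq N$ and use \eqref{eq:comm}. This gives
\begin{align}
s\|\del G_m f\|_{s,-1} + m\|G_m f\|_{s,0} &\lesssim \int_1^s \|f\|_{\sigma,0}\, d\sigma, \label{eq:linA}\\
s\|G_m f\|_{s,-1} &\lesssim \int_1^s \|f\|_{\sigma,1}\, d\sigma. \label{eq:linB}
\end{align}
The norms on the left yield the unified decay rate. Indeed $t \leq s\,t^{1/2}$ in $\Kcal$, so \eqref{eq:sobolev} with $p=-1$ and $p=0$ implies
\begin{equation}\label{eq:unified}
\sup_{\Hcal_s}\,(t+mt^{3/2})|\phi| \lesssim s\|\phi\|_{s,-1} + m\|\phi\|_{s,0} .
\end{equation}

\section{Setting of the iteration process}\label{sec:iteration}

\subsection{The solution space}

For $U=(u,v)$ we abbreviate \eqref{eq:model} to $\Dcal U = F(U)$, where $\Dcal U$ is the pair of left-hand sides and $F=(F_1,F_2)$ is the pair of right-hand sides. Put $G(f,h) := (G_m f, G_1 h)$ and $\ell=\ell(s) := 1+\log s$. Let $X$ be the space of $U \in Y^{N+1}\times Y^{N+1}$ for which
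\begin{equation}\label{eq:X}
\|U\|_X := \esssup_{s \geq 1}\Big( s\|u\|_{s,-1} + s\|\del u\|_{s,-1} + m\|u\|_{s,0} + \frac{\|v\|_{s,0} + s\|\del v\|_{s,-1}}{\ell(s)} \Big)
\end{equation}
is finite. This norm controls the $H^{N+1}$ norm on every compact set. A Cauchy sequence therefore converges in $Y^{N+1}\times Y^{N+1}$, and bounds on \eqref{eq:X} pass to the limit along a subsequence for almost every $s$. Hence $X$ is a Banach space.

\begin{lemma}\label{lem:linear}
If $f$, $f^\alpha$, $\del_\alpha f^\alpha$ and $h$ belong to $Y^N$, then
$$
\begin{aligned}
\|G(f+\del_\alpha f^\alpha,\, h)\|_X
&\lesssim \int_1^\infty \Big( \|f\|_{s,1} + \sum_\alpha\|f^\alpha\|_{s,0} + \|\del_\alpha f^\alpha\|_{s,0} \Big)\, ds \\
&\quad + \sup_{s \geq 1}\frac{1}{\ell(s)}\int_1^s \|h\|_{\sigma,0}\, d\sigma .
\end{aligned}
$$
\end{lemma}

\begin{proof}
All terms of \eqref{eq:X} but the first are covered by \eqref{eq:linA}, since $\|f\|_{s,0} \leq \|f\|_{s,1}$. For the first term, write $u = G_m f + \del_\alpha G_m f^\alpha$, and apply \eqref{eq:linB} to $f$ and \eqref{eq:linA} to each $f^\alpha$.
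\end{proof}

\subsection{The contraction estimate}

\begin{proposition}\label{prop:contraction}
If $\|U\|_X, \|U'\|_X \leq \rho \leq 1$, then
$$
\|GF(U)-GF(U')\|_X \lesssim \rho\,\|U-U'\|_X .
$$
\end{proposition}

\begin{proof}
The elements of the unit ball of $X$ satisfy
$$
\|u\|_{s,-1},\ \|\del u\|_{s,-1} \leq s^{-1}, \qquad \|v\|_{s,0} \leq \ell, \qquad \|\del v\|_{s,-1} \leq s^{-1}\ell .
$$
We multiply these bounds by means of \eqref{eq:product}, and then change the weight by \eqref{eq:weights}:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
Q & \text{by \eqref{eq:product}} & \text{by \eqref{eq:weights}} \\ \hline
v^3 & \|Q\|_{s,3} \lesssim \ell^3 & \|Q\|_{s,1} \lesssim s^{-2}\ell^3 \\
v^2 & \|Q\|_{s,3/2} \lesssim \ell^2 & \|Q\|_{s,0} \lesssim s^{-3/2}\ell^2 \\
v\,\del v & \|Q\|_{s,1/2} \lesssim s^{-1}\ell^2 & \|Q\|_{s,0} \lesssim s^{-3/2}\ell^2 \\ \hline
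uv & \|Q\|_{s,1/2} \lesssim s^{-1}\ell & \|Q\|_{s,0} \lesssim s^{-3/2}\ell \\
u^3 & \|Q\|_{s,0} \lesssim s^{-3} & \|Q\|_{s,0} \lesssim s^{-3} \\
(\del_t u)^2 & \|Q\|_{s,-1/2} \lesssim s^{-2} & \|Q\|_{s,0} \lesssim s^{-1}
\end{array}
\end{equation}
Apply Lemma \ref{lem:linear} with $f=M_1v^3$, $f^\alpha=P^\alpha v^2$ and $h=F_2(U)$. In the last column, the first five bounds are integrable on $[1,\infty)$, and the integral of the sixth over $[1,s]$ is at most $\ell(s)$. So $\|GF(U)\|_X \lesssim 1$.

The same argument applies when the factors of each product come from different elements of the unit ball. Thus $GF(U) = B_2(U,U)+B_3(U,U,U)$, where $B_2$ and $B_3$ are bilinear and trilinear maps into $X$, bounded uniformly in $m$. The proposition follows by changing one argument at a time.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Global existence}

We use the standard local theory in the following form. For $\eps$ small, independently of $m$, the problem \eqref{eq:model}--\eqref{eq:data} has a solution $V \in C([2,4];H^{N+1}) \cap C^1([2,4];H^N)$, supported in $\Kcal$, with
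\begin{equation}\label{eq:local}
\|V\|_{H^{N+1}((2,4)\times\RR^3)} \lesssim \eps .
\end{equation}
Moreover, on any time interval a solution of this regularity is determined by its data, even if a given source is added to the system. To see the uniformity in $m \in [0,1]$, note that the usual energy inequality, together with $\phi(t)=\phi(2)+\int_2^t\del_t\phi\,dt'$, gives
$$
\sup_{2 \leq t \leq 4}\|(\phi,\del_t\phi)(t)\|_{H^{N+1}\times H^N}
\lesssim \|(\phi,\del_t\phi)(2)\|_{H^{N+1}\times H^N} + \int_2^4 \|(-\Box+m^2)\phi\|_{H^N}\, dt .
$$
As $H^N(\RR^3)$ is an algebra, Picard iteration gives existence and Gronwall's lemma gives uniqueness. The higher time derivatives in \eqref{eq:local} are read off from the equation.

Next, a standard cutoff replaces the data by a source. Fix a smooth function $\chi(t)$ which equals $0$ for $t \leq 5/2$ and $1$ for $t \geq 3$. For $2 \leq t \leq 4$ set
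$$
R = (R_1,R_2) := \Dcal(\chi V)-F(\chi V) = 2\chi'\del_t V + \chi''V + \chi F(V) - F(\chi V).
$$
This function is supported in $\Kcal\cap\{5/2 \leq t \leq 3\}$, and we extend it by zero. By \eqref{eq:local} we have $\|R\|_{H^N(\RR^{1+3})} \lesssim \eps$. The Cauchy-Schwarz inequality in $s$ and Lemma \ref{lem:linear} then give
\begin{equation}\label{eq:R}
\int_1^\infty \|R\|_{s,1}\, ds = \int_1^3 \|R\|_{s,1}\, ds \lesssim \eps, \qquad \|GR\|_X \leq C_0\eps,
\end{equation}
with $C_0$ independent of $m$ and $\eps$.

Consider the map $T(U) := GR+GF(U)$ on the ball $\|U\|_X \leq 2C_0\eps$. By Proposition \ref{prop:contraction}, its Lipschitz constant is at most $1/2$ once $\eps_0$ is small, independently of $m$. Since $\|T(0)\|_X \leq C_0\eps$, it maps the ball to itself and has a fixed point $U=(u,v)$:
\begin{equation}\label{eq:fixed}
U = G\big(F(U)+R\big), \qquad \|U\|_X \leq 2C_0\eps .
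\end{equation}
The components of $F(U)+R$ lie in $Y^N$, so $U \in C(\RR;H^{N+1}) \cap C^1(\RR;H^N)$.

On $[2,4]$, both $U$ and $\chi V$ solve $\Dcal W=F(W)+R$ with zero data, so they coincide. In particular $U=V$ for $3 \leq t \leq 4$. As $R=0$ for $t \geq 3$, the function which equals $V$ for $t \leq 4$ and $U$ for $t \geq 3$ is the required global solution.

\subsection{Pointwise decay}

For $t \leq 3$, the bounds \eqref{eq:decay} follow from \eqref{eq:local} and the Sobolev embedding. It remains to prove them for $U$. Since $U$ is continuous, it is enough to do so on almost every hyperboloid. From \eqref{eq:fixed}, \eqref{eq:unified} and \eqref{eq:sobolev} we obtain
$$
|u| \lesssim \frac{\eps}{t+mt^{3/2}}, \qquad |v| \lesssim \eps\, t^{-3/2}(1+\log t).
$$
At this point \cite[Theorem 1.1]{Dong} is proved, for all $\delta>0$ at once.

Finally we remove the logarithm. The last three rows of the middle column of \eqref{eq:table}, together with \eqref{eq:weights}, show that
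$$
s\|F_2(U)\|_{s,-1} \lesssim \eps^2 s^{-3/2}\ell(s).
$$
Let $|J| \leq 2$. Since $N \geq 3$, we have $\|\del_t L^J v\|_{L^2(\Hcal_\sigma)} \leq \|v\|_{\sigma,0} \lesssim \eps\,\ell(\sigma)$. We apply \eqref{eq:identity} to $L^J v = G_1 L^J(F_2(U)+R_2)$ and, as in \cite{DongKGZ}, keep the weight $\sigma/t$ on the source. Using \eqref{eq:R} for the term $R_2$, we find
$$
\begin{aligned}
\|L^J v\|_{L^2(\Hcal_s)}^2 \leq E_1(s,L^J v)
&\leq 2\int_1^s \sigma\|F_2(U)+R_2\|_{\sigma,-1}\,\|v\|_{\sigma,0}\, d\sigma \\
&\lesssim \eps^3\int_1^\infty \sigma^{-3/2}\ell(\sigma)^2\, d\sigma + \eps^2 \lesssim \eps^2 .
\end{aligned}
$$
Now \eqref{eq:sobolev} with $p=0$ gives $|v| \lesssim \eps\, t^{-3/2}$, and Theorem \ref{thm:main} follows. \qed

\end{document}
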